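\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\tg}{{\tilde\gamma}}
\newcommand{\op}{\overline{p}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Cw}{C_{\mathrm w}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
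\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\title{Characteristics and Baer--Nunziato Reduction for a Compressible Liquid-Vapor Flow Model with Highly Oscillating Initial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Wendt showed that finite energy weak solutions of the parabolic Navier--Stokes--Korteweg system with oscillating initial densities converge to an effective model in which the density is a Young measure governed by a kinetic equation.
Under the same hypotheses, we solve this kinetic equation.
The Young measure is obtained from the initial one by an explicit formula along particle trajectories, and it is a Dirac mass wherever no regular trajectory arrives.
This yields uniqueness for the kinetic equation and a strong corrector for the densities.
It also shows that a mixture of $k$ phases converges, globally in time, to a weak solution of the $k$-phase Baer--Nunziato system.
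The pressure may be non-monotone, vacuum is allowed, and only the Young measure of the initial densities is prescribed.
The results hold for every growth rate $\gamma>1$ of the pressure, and for the compressible Navier--Stokes equations when $\gamma>3/2$.
\end{abstract}

\section{Introduction}
Let $\Omega\subseteq\RR^3$ be a bounded domain with smooth boundary, let $T>0$ and $\OT:=(0,T)\times\Omega$.
The parabolic Navier--Stokes--Korteweg (PNSK) equations of \cite{HKMR} describe a liquid-vapor flow by a density $\rho\ge0$, a velocity $\uv$ and an order parameter $c$ with
\begin{equation}\label{PNSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uv)=0,\\
&\partial_t(\rho\uv)+\dv(\rho\uv\otimes\uv)+\nabla p(\rho)-\mu\Delta\uv-(\lambda+\mu)\nabla\dv\uv=\alpha\rho\nabla c,\\
&\beta\partial_tc-\kappa\Delta c+\alpha(c-\rho)=0
\end{aligned}
\end{equation}
in $\OT$, and $\uv=0$, $\nabla c\cdot\mathbf n=0$ on $\partial\Omega$.
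Here $\mu,\lambda,\kappa,\beta>0$ and $p(r):=P(r)+\frac\alpha2r^2$, where the pressure $P$ grows like $r^\gamma$ and may be of Van-der-Waals type.
We admit $\alpha\geq0$. For $\alpha=0$ the first two equations are the compressible Navier--Stokes equations.

A spray is modeled by a sequence of solutions $(\rho_n,\uv_n,c_n)$ whose initial densities oscillate and generate a Young measure $\nu^0$.
The main theorem of Rohde and Wendt \cite[Theorem~3.2]{RW} states that, for $\alpha>0$ and along a subsequence, $(\rho_n)$ generates a Young measure $\nu$ and the limit solves \eqref{PNSK} with $\rho=\langle\nu,\xi\rangle$ and with $p(\rho)$ replaced by $\op=\langle\nu,p\rangle$. The system is closed by the kinetic equation
\begin{equation}\label{kin-intro}
\partial_t\nu+\dv(\nu\uv)-\partial_\xi(\xi D\nu)=D\nu,
\end{equation}
where
\begin{equation}\label{defD}
\eta:=\lambda+2\mu,\qquad G:=\op-\eta\dv\uv,\qquad D(t,x,\xi):=\frac{p(\xi)-G(t,x)}{\eta}.
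\end{equation}
That theorem leaves the form of $\nu$ open.
In particular, it is asked in \cite[Section~6]{RW} whether a convex combination of Dirac masses keeps its form $\nu=\sum_{i=1}^ka_i\delta_{r_i}$.
If it does, \eqref{kin-intro} reduces to the one-velocity Baer--Nunziato equations
\begin{equation}\label{BN}
\begin{gathered}
\partial_ta_i+\uv\cdot\nabla a_i=\frac{a_i}{\eta}\bigl(p(r_i)-\op\bigr),\qquad
\partial_t(a_ir_i)+\dv(a_ir_i\uv)=0,\\
\sum_ia_i=1,\qquad \rho=\sum_ia_ir_i,\qquad \op=\sum_ia_ip(r_i).
\end{gathered}
\end{equation}

The propagation of density oscillations was first analyzed by Serre \cite{Serre}, who used Lagrangian coordinates in 1D.
For the 3D Navier--Stokes equations, the kinetic equation and the question above go back to Hillairet \cite{Hil}; see \cite{PS,Tz} for related kinetic formulations.
Bresch and Huang \cite{BHu} and Bresch and Hillairet \cite{BHi} obtained \eqref{BN} for solutions with bounded density and $\dv\uv\in L^1(0,T;L^\infty)$.
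A 1D result with phase transition is proved in \cite{RW1D}.
The closest work is the recent paper of Burtea and Zatorska \cite{BZ}, who derive the two-phase system in the finite energy class.
They treat $\alpha=0$, two power laws with exponents $\gamma^\pm\ge9/5$, and exactly segregated data $\chi_nr_+^0+(1-\chi_n)r_-^0$ with fixed positive profiles $r^0_\pm$.
They point out that exact segregation is essential in their proof, and they leave open whether every sequence with the same initial Young measure has a limit of this kind.

In this paper we determine $\nu$ for every $\nu^0$ and every sequence of finite energy weak solutions.
We assume $\gamma>1$ if $\alpha>0$, and $\gamma>3/2$ if $\alpha=0$.
Theorem~\ref{thm:main} gives an explicit formula for $\nu$, uniqueness for \eqref{kin-intro} with given coefficients, and a corrector that turns the weak convergence of $\rho_n$ into convergence in measure.
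Theorem~\ref{thm:BN} deduces \eqref{BN} for any number of phases and so answers the questions of \cite{RW} and \cite{Hil}.
The method also removes the segregation hypothesis of \cite{BZ} for two different pressure laws (Proposition~\ref{prop:two}).
Finally, the entire sequence converges as long as the Baer--Nunziato system has a classical solution (Theorem~\ref{thm:WS}).

As in \cite{BHi}, we regard \eqref{kin-intro} as a linear equation with given $\uv$ and $G$.
The viscous dissipation shows that $D$ is square integrable with respect to $\nu$.
This allows us to apply the superposition principle of Bredies, Carioni and Fanzon \cite{BCF}, which extends that of Ambrosio \cite{Amb}, and to decompose $\nu$ into moving volume elements.
We compare their trajectories with the maximal function inequality, following Crippa and De~Lellis \cite{CDL}.
The difficulty is that a volume element may be created from nothing or compressed to infinite density. Uniqueness of its trajectory is then lost.
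Our key observation, Lemma~\ref{lem:two}, is that this has never happened to two elements that occupy the same point with different densities.

Section~\ref{sec:weak} fixes the notions of solution, and Section~\ref{sec:main} states the results.
In Section~\ref{sec:est} we pass to the limit and bound $D$.
Section~\ref{sec:char} studies the characteristics of \eqref{kin-intro}.
The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:WS}, and Section~\ref{sec:concl} lists what remains open.
The tools that we quote are stated in Appendix~\ref{sec:app}.

\section*{Notations}
We write $\langle\sigma,b\rangle:=\int b\dd\sigma$ for a measure $\sigma$ on $[0,\infty)$, and $F_\#\sigma$ for its image under a map $F$.
Weak-$*$ convergence of bounded families of measures is tested with products $\varphi\,b$, where $\varphi$ is integrable and $b\in C_c([0,\infty))$.
A balance law $\partial_tg+\dv(g\uv)=f$ with initial value $g^0$ always means
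\[
\int_\OT\bigl(g\,\partial_t\varphi+g\uv\cdot\nabla\varphi+f\varphi\bigr)=-\int_\Omega g^0\varphi(0,\cdot)\qquad\forall\,\varphi\in C^1_c([0,T)\times\RR^3).
\]
The transport equation $\partial_t\theta+\uv\cdot\nabla\theta=0$ is the balance law with $g=\theta$ and $f=\theta\dv\uv$.
The letters $C$ and $C_*$ denote large and small positive constants that may change from line to line.

\section{Pressure Functions and Weak Solutions}\label{sec:weak}
The pressure $P\in C^1([0,\infty))$ is admissible in the sense of \cite{RW}, that is,
\[
P\ge0,\qquad P(0)=0,\qquad \lim_{r\to\infty}r^{1-\gamma}P'(r)\in(0,\infty).
\]
We consider two cases.
Either $\alpha>0$ and $\gamma>1$, and we put $\tg:=\max\{2,\gamma\}$.
Or $\alpha=0$ and $\gamma>3/2$, we put $\tg:=\gamma$, and all terms containing $c$ are omitted.
In both cases
\begin{equation}\label{p}
p\in C^1([0,\infty)),\qquad p\ge0,\qquad p(0)=0,\qquad\liminf_{r\to\infty}p'(r)>0.
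\end{equation}
With $W(r):=r\int_1^rP(z)z^{-2}\dd z$ and $\rho=\langle\nu,\xi\rangle$, the energy of a Young measure $\nu$ and fields $\uv,c$ is
\[
E[\nu,\uv,c]:=\int_\Omega\Bigl(\frac12\rho|\uv|^2+\Bigl\langle\nu,W(\xi)+\frac\alpha2(\xi-c)^2\Bigr\rangle+\frac\kappa2|\nabla c|^2\Bigr).
\]
Recall that $\|\nabla\uv\|_{L^2}^2=\|\curl\uv\|_{L^2}^2+\|\dv\uv\|_{L^2}^2$ for $\uv\in H^1_0(\Omega)$.

\begin{definition}[{\cite[Definition~2.3]{RW}}]\label{def:weak}
A finite energy weak solution with data $(\rho^0,\uv^0,c^0)$ is a weak solution of the initial-boundary value problem for \eqref{PNSK} such that
\begin{equation}\label{reg}
\begin{gathered}
0\le\rho\in\Cw([0,T];L^\tg),\qquad\uv\in L^2(0,T;H^1_0),\qquad\rho\uv\in\Cw([0,T];L^{\frac{2\tg}{\tg+1}}),\\
c\in L^2(0,T;H^2)\cap C([0,T];H^1),\qquad\partial_tc\in L^2(\OT),
\end{gathered}
\end{equation}
such that $\partial_tb(\rho)+\dv(b(\rho)\uv)=(b(\rho)-\rho b'(\rho))\dv\uv$ holds with initial value $b(\rho^0)$ whenever $b\in C^1$ is constant near infinity, and such that for almost all $\tau$
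\[
E[\delta_\rho,\uv,c](\tau)+\int_0^\tau\!\!\int_\Omega\bigl(\mu|\curl\uv|^2+\eta|\dv\uv|^2+\beta|\partial_tc|^2\bigr)\le E[\delta_{\rho^0},\uv^0,c^0].
\]
\end{definition}

Such solutions exist by Oschmann and Wendt \cite{OW} for $\alpha>0$, where renormalization follows from $\rho\in L^2(\OT)$, and by Feireisl \cite{F02} for $\alpha=0$.
Our standing hypothesis is that of \cite[Theorem~3.2]{RW}.

\begin{hypothesis}\label{H}
The triples $(\rho_n,\uv_n,c_n)$ are finite energy weak solutions with data $(\rho^0_n,\uv^0_n,c^0_n)$ and initial energies $E^0_n$.
The sequence $(\rho_n^0)$ is bounded in $L^\tg(\Omega)$ and generates the Young measure $\nu^0$.
Moreover, $\uv^0_n\to\uv^0$ in $L^{2\tg/(\tg-1)}(\Omega)$ and $c_n^0\weak c^0$ in $H^1(\Omega)$.
\end{hypothesis}

We put $\rho^0:=\langle\nu^0,\xi\rangle$ and $E^0:=E[\nu^0,\uv^0,c^0]$.
Note that $E^0_n\to E^0$ if $(\rho_n^0)^\tg$ is equi-integrable and $c^0_n\to c^0$ in $H^1(\Omega)$.

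The next proposition is contained in \cite[Theorem~3.2 and Section~4]{RW} for $\alpha>0$.
For $\alpha=0$ it is the standard consequence of the energy and pressure estimates, see \cite{FNP,F02} and \cite[Chapter~7]{NS}.

\begin{proposition}\label{prop:known}
Under Hypothesis~\ref{H} there are $\delta>1$ and a subsequence along which $\delta_{\rho_n}\weakstar\nu$ for a family $\nu$ of probability measures on $[0,\infty)$, and
\begin{gather*}
\rho_n\to\rho=\langle\nu,\xi\rangle\ \text{ in }\Cw([0,T];L^\tg),\qquad
\rho_n\uv_n\to\rho\uv\ \text{ in }\Cw([0,T];L^{\frac{2\tg}{\tg+1}}),\\
\uv_n\weak\uv\ \text{ in }L^2(0,T;H^1_0),\qquad
p(\rho_n)\weak\op=\langle\nu,p\rangle\ \text{ in }L^\delta(\OT),\\
c_n\to c\ \text{ in }L^2(0,T;H^1),\qquad \partial_tc_n\weak\partial_tc\ \text{ in }L^2(\OT),\qquad\rho_n\nabla c_n\weak\rho\nabla c\ \text{ in }L^\delta(\OT).
\end{gather*}
The limit satisfies \eqref{reg} and solves \eqref{PNSK} weakly, with $\op$ in place of $p(\rho)$ and with data $(\rho^0,\uv^0,c^0)$.
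If $\alpha>0$ or $\gamma\ge9/5$, then $(\rho_n)$ is bounded in $L^2(\OT)$.
\end{proposition}

We now make \eqref{kin-intro} precise.
We allow measures of mass less than one, since they will describe single phases.

\begin{definition}[Kinetic solution]\label{def:kin}
Let $\uv\in L^2(0,T;H_0^1)$ and $G\in L^1(\OT)$, and put $D:=(p(\xi)-G)/\eta$.
Let $(\sigma_{t,x})$ and $(\sigma^0_x)$ be weakly measurable families of non-negative measures on $[0,\infty)$ of mass at most one.
We call $\sigma$ a kinetic solution with datum $\sigma^0$ if $\int_\OT\langle\sigma,D^2\rangle<\infty$ and, for all $b\in C^1_c([0,\infty))$,
\begin{equation}\label{kin}
\partial_t\langle\sigma,b\rangle+\dv\bigl(\langle\sigma,b\rangle\uv\bigr)=\langle\sigma,(b-\xi b')D\rangle
\quad\text{with initial value }\langle\sigma^0,b\rangle .
\end{equation}
\end{definition}

By a cut-off and dominated convergence, \eqref{kin} extends to all $b\in C^1([0,\infty))$ for which $b$ and $\xi b'$ are bounded.

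\begin{definition}[Weak solution of the Baer--Nunziato system]\label{def:BN}
Let $a_i,r_i\geq 0$, $1\le i\le k$, be measurable with $\sum_ia_i=1$. Define $\rho$ and $\op\in L^1(\OT)$ by \eqref{BN}, and $G$ by \eqref{defD}.
We call $(a_i,r_i,\uv,c)$ a weak solution with data $(a_i^0,r_i^0,\uv^0,c^0)$ if the following holds:
\begin{enumerate}
\item $(\rho,\uv,c)$ satisfies \eqref{reg} and solves \eqref{PNSK} weakly, with $\op$ in place of $p(\rho)$ and with data $(\sum_ia_i^0r_i^0,\uv^0,c^0)$,
\item $a_i\delta_{r_i}$ is a kinetic solution with datum $a^0_i\delta_{r_i^0}$,
\item $\partial_t(a_ir_i)+\dv(a_ir_i\uv)=0$ with initial value $a_i^0r_i^0$.
\end{enumerate}
It has finite energy if $\nu=\sum_ia_i\delta_{r_i}$ satisfies \eqref{energy} below with right-hand side $E[\sum_ia_i^0\delta_{r_i^0},\uv^0,c^0]$.
\end{definition}

The choice $b=1$ in the second item gives the equation for $a_i$ in \eqref{BN}.

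\section{Main Results}\label{sec:main}
Let $\uv$ and $G$ be given by Proposition~\ref{prop:known} and \eqref{defD}.
We fix finite Borel representatives of both, extended by zero outside $\Omega$.
We also fix a Borel function $M\colon(0,T)\times\RR^3\to[0,\infty]$ with $M\in L^2$ and
\begin{equation}\label{lusin}
|\uv(t,x)-\uv(t,x')|\le\bigl(M(t,x)+M(t,x')\bigr)|x-x'|\qquad\text{for all $t$ and all $x\ne x'$}.
\end{equation}
One can take a multiple of the maximal function of $|\nabla\uv(t,\cdot)|$, set equal to $\infty$ on a null set; see \cite{CDL}.

\begin{definition}[Regular trajectory]
An absolutely continuous curve $X\colon[0,t]\to\overline\Omega$ is a regular trajectory if $\dot X=\uv(\tau,X)$ almost everywhere and $\int_0^t(M+|G|)(\tau,X(\tau))\dd\tau<\infty$.
The regular set $\Reg\subseteq[0,T]\times\overline\Omega$ consists of the endpoints $(t,X(t))$ of all regular trajectories.
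\end{definition}

Each $(t,x)\in\Reg$ is the endpoint of exactly one regular trajectory $X$ (Lemma~\ref{lem:flow}).
For $s\ge0$ we solve along it the scalar equation
\begin{equation}\label{ode}
\dot\xi=-\xi\,D(\tau,X(\tau),\xi),\qquad\xi(0)=s,
\end{equation}
and we define
\[
Y(t,x):=X(0),\qquad R(t,x,s):=\xi(t),\qquad j(t,x,s):=\exp\int_0^tD(\tau,X(\tau),\xi(\tau))\dd\tau .
\]
The map $R(t,x,\cdot)$ is continuous and strictly increasing, and $jR=s$.
Thus $R$ is the present density of a volume element whose initial density was $s$, and $j$ is the factor by which it has expanded.
We put $R(t,x,\infty):=\sup_sR(t,x,s)$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{H} and pass to a subsequence as in Proposition~\ref{prop:known}.
\begin{enumerate}
\item[(i)] $\nu$ is the unique probability-valued kinetic solution with coefficients $\uv,G$ and datum $\nu^0$. For almost all $\tau$,
\begin{equation}\label{energy}
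E[\nu,\uv,c](\tau)+\int_0^\tau\!\!\int_\Omega\Bigl(\mu|\curl\uv|^2+\eta|\dv\uv|^2+\frac{\langle\nu,(p-\op)^2\rangle}\eta+\beta|\partial_tc|^2\Bigr)\le\liminf_{n\to\infty}E_n^0 .
\end{equation}
\item[(ii)] Almost everywhere in $\Reg$ we have $J:=\langle\nu^0_Y,j\rangle\in(0,\infty)$ and
\begin{equation}\label{formula}
\nu_{t,x}=\frac1{J(t,x)}\,R(t,x,\cdot)_\#\Bigl(j(t,x,\cdot)\,\nu^0_{Y(t,x)}\Bigr).
\end{equation}
Almost everywhere in $\OT\setminus\Reg$ we have $\nu_{t,x}=\delta_{\rho(t,x)}$.
\item[(iii)] If $\alpha>0$ or $\gamma\ge9/5$, then $\rho=0$ almost everywhere in $\OT\setminus\Reg$, and almost every point of $\{\rho^0>0\}$ starts a regular trajectory on $[0,T]$.
\item[(iv)] Let $\theta_n\colon\OT\to[0,1]$ be any solution of $\partial_t\theta_n+\uv_n\cdot\nabla\theta_n=0$ with initial value $\rho_n^0/(1+\rho_n^0)$, and put $s_n:=\theta_n/(1-\theta_n)$. Then
\[
\rho_n-R(t,x,s_n)\to0\ \text{ in measure on }\Reg,\qquad\rho_n\to\rho\ \text{ in }L^1(\OT\setminus\Reg).
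\]
\end{enumerate}
\end{theorem}

Since $j>0$ and $R$ is strictly increasing, \eqref{formula} preserves the number and the order of the atoms.
For the PNSK equations, (iii) therefore shows that phases are neither created nor lost nor merged outside the vacuum.
In (iv), the function $s_n$ is the initial density carried along by the flow. So, asymptotically, the oscillations of $\rho_n$ are the initial ones, transported and composed with a map that does not depend on $n$.

\begin{theorem}\label{thm:BN}
In the situation of Theorem~\ref{thm:main}, let $\nu^0=\sum_{i=1}^ka_i^0\delta_{r_i^0}$ with measurable $a_i^0,r_i^0\ge0$.
Then $\nu=\sum_{i=1}^ka_i\delta_{r_i}$, where $(a_i,r_i,\uv,c)$ is a weak solution of the Baer--Nunziato system on $[0,T]$ with data $(a_i^0,r_i^0,\uv^0,c^0)$.
It has finite energy if $E_n^0\to E^0$.
Almost everywhere in $\Reg$,
\[
r_i=R\bigl(t,x,r_i^0(Y)\bigr),\qquad a_i=J^{-1}j\bigl(t,x,r_i^0(Y)\bigr)\,a_i^0(Y),
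\]
and $r_i=\rho$ elsewhere.
\end{theorem}

The functions $r_i^0$ may vanish, be unbounded or cross, and the $a_i^0$ may vanish.

\begin{corollary}\label{cor:ex}
Let $a_i^0,r_i^0\ge0$ be measurable with $\sum_ia_i^0=1$ and $\sum_ia_i^0(r_i^0)^\tg\in L^1(\Omega)$. Let $\uv^0\in L^{2\tg/(\tg-1)}(\Omega)$ and $c^0\in H^1(\Omega)$.
Then the Baer--Nunziato system has a finite energy weak solution on $[0,T]$ with these data.
\end{corollary}

By a classical solution we mean a pointwise solution with $\hat a_i,\hat r_i\in C^1(\overline{\OT})$, $\hat\uv,\hat c\in C^2(\overline{\OT})$, $\hat a_i\geq0$ and $\hat r_i>0$. Its mass balances are written as $\partial_t\hat r_i+\hat\uv\cdot\nabla\hat r_i=-\hat r_i\hat D_i$, where $\hat D_i:=(p(\hat r_i)-\hat G)/\eta$ and $\hat G:=\sum_l\hat a_lp(\hat r_l)-\eta\dv\hat\uv$.

\begin{theorem}\label{thm:WS}
Let $P\in C^2((0,\infty))$, and suppose that the Baer--Nunziato system has a classical solution on $[0,T]$.
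Then every finite energy weak solution with the same data satisfies $a_i\delta_{r_i}=\hat a_i\delta_{\hat r_i}$, $\uv=\hat\uv$ and $c=\hat c$.
In particular, if these are the data in Theorem~\ref{thm:BN} and $E_n^0\to E^0$, then the convergences of Proposition~\ref{prop:known} hold for the entire sequence.
\end{theorem}

\section{The Limit Equation and the Dissipation Estimate}\label{sec:est}
In this section we work along the subsequence of Proposition~\ref{prop:known} and put $G_n:=p(\rho_n)-\eta\dv\uv_n$.
We derive the kinetic equation for any part of the fluid that is marked by a transported weight.

\begin{lemma}\label{lem:limit}
Let $\theta_n\colon\OT\to[0,1]$ solve $\partial_t\theta_n+\uv_n\cdot\nabla\theta_n=0$ with initial value $\theta_n^0$.
Suppose that $\theta_n\delta_{\rho_n}\weakstar\sigma$ and $\theta^0_n\delta_{\rho^0_n}\weakstar\sigma^0$.
Then $\sigma$ is a kinetic solution with datum $\sigma^0$, and for every $\tau\in(0,T]$
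\begin{equation}\label{D2}
\int_0^\tau\!\!\int_\Omega\langle\sigma,D^2\rangle\le\liminf_{n\to\infty}\int_0^\tau\!\!\int_\Omega|\dv\uv_n|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in C_c^1([0,\infty))$ and $g_n:=\theta_nb(\rho_n)$.
Lemma~\ref{lem:DL} gives
\begin{equation}\label{gn}
\partial_tg_n+\dv(g_n\uv_n)=\theta_n\bigl(b(\rho_n)-\rho_nb'(\rho_n)\bigr)\dv\uv_n
\end{equation}
with initial value $\theta_n^0b(\rho_n^0)$.
The right-hand side is bounded in $L^2(\OT)$.
By Lemma~\ref{lem:flux}, $g_n\uv_n\weak\langle\sigma,b\rangle\uv$ and $g_nG_n\weak\langle\sigma,b\rangle G$ in $L^1(\OT)$.
By uniform approximation, the second limit holds for all $b\in C_c([0,\infty))$.
Since $\eta\dv\uv_n=p(\rho_n)-G_n$, we obtain
\begin{equation}\label{bdiv}
\theta_nb(\rho_n)\dv\uv_n\weak\langle\sigma,bD\rangle\quad\text{in }L^1(\OT)\qquad\forall\,b\in C_c([0,\infty)).
\end{equation}
Passing to the limit in \eqref{gn} now gives \eqref{kin}.

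Choose $\chi_l\in C_c([0,\infty))$ with $0\le\chi_l\nearrow1$, and let $A_l:=\{t<\tau,\ |G|\le l\}$.
The function $\psi:=\mathbf 1_{A_l}\chi_l(\xi)D$ is a finite sum of products of a bounded function of $(t,x)$ and a function in $C_c([0,\infty))$. The same is true of $\psi^2$.
We integrate the inequality
\[
\theta_n\bigl(2\psi(t,x,\rho_n)\dv\uv_n-\psi(t,x,\rho_n)^2\bigr)\le|\dv\uv_n|^2
\]
over $(0,\tau)\times\Omega$ and use \eqref{bdiv}.
This bounds $\int_{A_l}\langle\sigma,(2\chi_l-\chi_l^2)D^2\rangle$ by the right-hand side of \eqref{D2}.
Monotone convergence as $l\to\infty$ completes the proof.
\end{proof}

The resulting relaxation term in the energy inequality was obtained for two phases in \cite{BZ}, by the same splitting of the dissipation into curl and divergence.

\begin{proposition}\label{prop:energy}
The measure $\nu$ is a kinetic solution with datum $\nu^0$, and \eqref{energy} holds.
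\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:limit} with $\theta_n=1$.
For the second, we multiply the energy inequality of the $n$-th solution by a non-negative function in $C_c((0,T))$ and integrate in $\tau$.
The energy is lower semicontinuous under the convergences of Proposition~\ref{prop:known}. Indeed, $|\mathbf m|^2/\rho$ is convex in $(\rho,\mathbf m)$, the function $W(\xi)+\frac\alpha2\xi^2$ is continuous and bounded below, and $c_n$ converges strongly.
The terms with $\curl\uv_n$ and $\partial_tc_n$ are weakly lower semicontinuous.
For the term with $\dv\uv_n$ we use \eqref{D2}, Fatou's lemma in $\tau$, and the identity
$\langle\nu,D^2\rangle=|\dv\uv|^2+\eta^{-2}\langle\nu,(p-\op)^2\rangle$.
\end{proof}

\section{Characteristics of the Kinetic Equation}\label{sec:char}
In this section $\uv\in L^2(0,T;H_0^1)$ and $G\in L^1(\OT)$ are arbitrary, and $p$ is only assumed to satisfy \eqref{p}.
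We use the objects $M,\Reg,Y,R,j$ of Section~\ref{sec:main} and write $\Reg_t:=\{x\mid(t,x)\in\Reg\}$.

\begin{lemma}\label{lem:flow}
Suppose that $M$ is locally integrable along two solutions of $\dot X=\uv(\tau,X)$ on an interval. If they meet at one time, they coincide on the whole interval.
The set $\Reg$ and the maps $Y,R,j$ are well defined and Borel.
The map $Y(t,\cdot)$ is a bijection from $\Reg_t$ onto a Borel set $\Reg^0_t$, and its inverse $X_t$ is Borel.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lusin} and Gronwall's lemma.
Consider the pairs $(t,X)\in[0,T]\times C([0,T];\overline\Omega)$ such that $X$ is regular on $[0,t]$ and constant on $[t,T]$.
They form a Borel set, as one sees by writing the differential equation in integral form.
On this set the continuous maps $(t,X)\mapsto(t,X(t))$ and $(t,X)\mapsto(t,X(0))$ are injective.
By the Lusin--Souslin theorem, their images and their inverses are Borel.

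Equation \eqref{ode} is locally Lipschitz in $\xi$ with integrable coefficients.
Since $p\ge0$, its solution satisfies $0\le\xi\le s\exp(\eta^{-1}\int_0^t|G|)$, so it exists on $[0,t]$ and is unique.
It depends continuously on $s$ and on $G(\cdot,X(\cdot))\in L^1$. Hence $R$ and $j$ are Borel.
\end{proof}

\begin{definition}[Characteristic]
A characteristic $(w,X,\xi)$ consists of an absolutely continuous function $w\colon[0,T]\to[0,\infty)$ and locally absolutely continuous maps $X\colon\{w>0\}\to\overline\Omega$ and $\xi\colon\{w>0\}\to[0,\infty)$ such that, almost everywhere in $\{w>0\}$,
\[
\dot X=\uv(\tau,X),\qquad\dot\xi=-\xi D(\tau,X,\xi),\qquad\dot w=wD(\tau,X,\xi),
\]
and such that $\int_{\{w>0\}}w\,\bigl(M(\tau,X)+D(\tau,X,\xi)^2\bigr)\dd\tau<\infty$.
\end{definition}

We think of $w$ as the volume of a fluid element. Three facts will be used repeatedly.
\begin{enumerate}
\item[(C1)] On each component of $\{w>0\}$ the mass $w\xi$ is constant, and $M$, $D$ and $G=p(\xi)-\eta D$ are locally integrable along the characteristic.
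\item[(C2)] If $w>0$ on $[0,t]$, then $X$ is regular on $[0,t]$, and $\xi(t)=R(t,X(t),\xi(0))$, $w(t)=w(0)\,j(t,X(t),\xi(0))$.
\item[(C3)] If $w(t_0)=0$ and $w>0$ on $(t_0,t]$, then $w(\tau)=o(\tau-t_0)$ as $\tau\searrow t_0$.
\end{enumerate}
The first two are immediate. For the third, $\frac{\mathrm d}{\mathrm d\tau}\sqrt w=\frac12\sqrt wD$ and the Cauchy--Schwarz inequality give $w(\tau)\le\frac14(\tau-t_0)\int_{t_0}^\tau wD^2$.

\begin{lemma}\label{lem:super}
Let $\sigma$ be a kinetic solution with datum $\sigma^0$, and write $\sigma_{0,x}:=\sigma^0_x$.
There is a finite Borel measure $\Pi$ on a Polish space of curves, concentrated on characteristics, such that for $t=0$ and for almost all $t\in(0,T)$
\begin{equation}\label{super}
\int_\Omega\langle\sigma_{t,x},\varphi(x,\cdot)\rangle\dd x=\int_{\{w(t)>0\}} w(t)\,\varphi(X(t),\xi(t))\dd\Pi\qquad\text{for all Borel }\varphi\ge0 .
\end{equation}
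\end{lemma}

\begin{proof}
Put $z:=\xi/(1+\xi)\in[0,1)$, and let $\omega_t$ be the image of $\sigma_{t,x}(\mathrm d\xi)\dd x$ in the variables $(x,z)\in\RR^4$.
For $\phi\in C^1(\RR)$, the function $b(\xi):=\phi(z)$ satisfies $\xi b'=z(1-z)\phi'$ and is therefore allowed in \eqref{kin}.
Sums of product test functions are dense in $C^1$, so
\begin{equation}\label{omega}
\partial_t\omega+\dv_{x,z}(V\omega)=g\,\omega\quad\text{in }\mathcal D'((0,T)\times\RR^4),\qquad V:=\bigl(\uv,-z(1-z)D\bigr),
\end{equation}
with $g:=D$. We set $V$ and $g$ to zero outside $\Omega\times[0,1)$.
Both are square integrable with respect to $\omega$.
Since \eqref{kin} includes the initial value, $t\mapsto\omega_t$ has a narrowly continuous representative that starts at $\omega_0$.
We apply Theorem~\ref{thm:BCF} in a box that contains $\overline\Omega\times[0,1]$ in its interior.
This gives a measure $\Pi$ on weighted curves $(w,X,z)$.

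By Fubini's theorem, $\Pi$-almost every curve satisfies $(X,z)\in\Omega\times[0,1)$ almost everywhere in $\{w>0\}$, and $\int w(M+D^2)\dd\tau<\infty$.
On a component of $\{w>0\}$, the function $1-z$ solves the linear equation $\frac{\mathrm d}{\mathrm d\tau}(1-z)=zD\,(1-z)$ with a locally integrable coefficient.
It is not identically zero, so it never vanishes there.
Hence $\xi=z/(1-z)$ is finite on $\{w>0\}$, and $(w,X,\xi)$ is a characteristic.
\end{proof}

The next two lemmas rule out the vanishing of $w$ in the two situations that matter.

\begin{lemma}\label{lem:one}
Let $Z$ be a regular trajectory on $[0,t]$. Let $(w,X,\xi)$ be a characteristic with $w(t_*)>0$ and $X(t_*)=Z(t_*)$ for some $t_*\in[0,t]$.
Then $w>0$ and $X=Z$ on $[0,t]$.
\end{lemma}

\begin{proof}
Let $I$ be the component of $\{w>0\}\cap[0,t]$ that contains $t_*$.
By Lemma~\ref{lem:flow}, $X=Z$ on $I$.
The function $q(\tau):=\exp(\eta^{-1}\int_0^\tau G(\cdot,Z))$ is bounded above and away from zero on $[0,t]$, and
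\[
\frac{\mathrm d}{\mathrm d\tau}(qw)=\frac q\eta\,w\,p(\xi)\ge0\quad\text{on }I .
\]
Thus $w$ does not vanish at the right endpoint of $I$.
Suppose that it vanishes at the left endpoint $t_0$, and let $m$ be the constant value of $w\xi$ on $I$.
If $m=0$, then $\xi=0$ and $qw$ is constant on $I$, which is impossible.
If $m>0$, then $\xi\to\infty$ as $\tau\searrow t_0$. By \eqref{p}, $wp(\xi)=mp(\xi)/\xi\ge C_*$ near $t_0$.
Hence $w(\tau)\ge C_*(\tau-t_0)$ near $t_0$, which contradicts (C3).
\end{proof}

\begin{lemma}\label{lem:two}
Let two characteristics satisfy $w_1(t)>0$, $w_2(t)>0$, $X_1(t)=X_2(t)$ and $\xi_1(t)<\xi_2(t)$.
Then $w_1,w_2>0$ on $[0,t]$. In particular, $X_1(t)\in\Reg_t$.
\end{lemma}

\begin{proof}
Suppose not, and let $t_0<t$ be the last zero of $w_1w_2$ before $t$.
On $(t_0,t]$ we have $X_1=X_2$ by Lemma~\ref{lem:flow}.
So $\xi_1$ and $\xi_2$ solve the same scalar equation there, and $\xi_1<\xi_2$ by uniqueness.
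Write $D_i:=D(\tau,X_i,\xi_i)$. The flux $G$ cancels in the difference:
\begin{equation}\label{ratio}
\eta\,\frac{\mathrm d}{\mathrm d\tau}\log\frac{w_2}{w_1}=\eta(D_2-D_1)=p(\xi_2)-p(\xi_1).
\end{equation}
By \eqref{p}, the right-hand side is bounded below.
Integrating backwards from $t$ gives
\begin{equation}\label{w2w1}
w_2\le Cw_1\quad\text{on }(t_0,t].
\end{equation}
Hence $w_2(t_0)=0$.
The masses $m_i:=w_i\xi_i$ are constant on $(t_0,t]$ and $m_2>0$. Therefore $\xi_2\to\infty$ as $\tau\searrow t_0$.

By \eqref{p}, we have $p(\zeta)=\max_{[0,\zeta]}p$ for all large $\zeta$.
So the right-hand side of \eqref{ratio} is non-negative on some interval $(t_0,t_1]$.
There the ratio $\xi_1/\xi_2=(m_1/m_2)(w_2/w_1)$ is non-decreasing, and thus bounded by some $\vartheta\in(0,1)$.
Using \eqref{p} once more, we find near $t_0$
\[
p(\xi_2)-p(\xi_1)\ge p(\xi_2)-p(\vartheta\xi_2)\ge C_*\xi_2 .
\]
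Together with \eqref{ratio} and \eqref{w2w1}, this yields near $t_0$
\[
\frac{m_2^2}{w_2}=w_2\xi_2^2\le Cw_2(D_2-D_1)^2\le C\bigl(w_2D_2^2+w_1D_1^2\bigr).
\]
The right-hand side is integrable. By (C3), the left-hand side is at least $C_*/(\tau-t_0)$, a contradiction.
The last claim follows from (C2).
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\sigma$ be a kinetic solution with datum $\sigma^0$.
\begin{enumerate}
\item[(a)] For almost all $t$ and all Borel $\varphi\ge0$,
\begin{equation}\label{lin}
\int_{\Reg_t}\langle\sigma_{t,x},\varphi(x,\cdot)\rangle\dd x
=\int_{\Reg_t^0}\int j(t,X_t(y),s)\,\varphi\bigl(X_t(y),R(t,X_t(y),s)\bigr)\dd\sigma^0_y(s)\dd y .
\end{equation}
\item[(b)] Almost everywhere in $\OT\setminus\Reg$, the measure $\sigma_{t,x}$ is a multiple of a Dirac mass.
\item[(c)] If $\sigma^0=a^0\delta_{r^0}$, then $\sigma=a\delta_r$ for some measurable functions $a,r\geq0$.
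\end{enumerate}
\end{proposition}

\begin{proof}
Fix a time $t$ at which \eqref{super} holds.

(a) By Lemma~\ref{lem:one}, a characteristic satisfies $w(t)>0$ and $X(t)\in\Reg_t$ if and only if it satisfies $w(0)>0$ and $X(0)\in\Reg_t^0$.
In that case $w>0$ on $[0,t]$ and $X(t)=X_t(X(0))$.
We write the left-hand side of \eqref{lin} by means of \eqref{super} at time $t$, insert (C2), and use \eqref{super} at time $0$.

(b) Fix a rational $q>0$. Let $\Gamma^-$ and $\Gamma^+$ be the sets of characteristics with $w(t)>0$ and with $\xi(t)<q$ and $\xi(t)>q$, respectively.
After removing $\Pi$-null sets they are countable unions of compact sets. Their images $N^\pm$ under the evaluation $X(t)$ are then Borel.
By \eqref{super}, $\sigma_{t,x}([0,q))=0$ for almost all $x\notin N^-$, and $\sigma_{t,x}((q,\infty))=0$ for almost all $x\notin N^+$.
Lemma~\ref{lem:two} gives $N^-\cap N^+\subseteq\Reg_t$.
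So for almost all $x\notin\Reg_t$ and every rational $q$, the measure $\sigma_{t,x}$ vanishes on one side of $q$.
Its support therefore has at most one point.

(c) Outside $\Reg$ this is (b). On $\Reg$, apply \eqref{lin} to the indicator of $\{\xi\ne R(t,x,r^0(Y(t,x)))\}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
We return to the coefficients $\uv$ and $G$ of the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) By Proposition~\ref{prop:energy}, we may apply Proposition~\ref{prop:lin} to $\nu$. Part (b) gives $\nu=\delta_\rho$ outside $\Reg$.
For $\varphi$ independent of $\xi$, formula \eqref{lin} reads
\[
\int_{\Reg_t}\varphi(x)\dd x=\int_{\Reg_t^0}J(t,X_t(y))\,\varphi(X_t(y))\dd y .
\]
Clearly $J>0$. The identity shows that $J$ is finite almost everywhere, with respect to both $y$ and $x$.
Now let $\sigma$ be any kinetic solution with datum $\sigma^0$.
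We use this change of variables on the right-hand side of \eqref{lin}, and test with $\varphi(x)b(\xi)$ for $b$ in a countable dense subset of $C_c([0,\infty))$. This gives
\begin{equation}\label{formula2}
\sigma_{t,x}=J^{-1}R(t,x,\cdot)_\#\bigl(j(t,x,\cdot)\,\sigma^0_{Y(t,x)}\bigr)\quad\text{almost everywhere in }\Reg .
\end{equation}
The case $\sigma=\nu$ is \eqref{formula}.

(i) In view of Proposition~\ref{prop:energy}, only uniqueness remains.
Let $\nu'$ be another probability-valued kinetic solution with datum $\nu^0$.
On $\Reg$ it agrees with $\nu$ by \eqref{formula2}.
Outside $\Reg$, the kinetic solution $\frac12(\nu+\nu')$ is a Dirac mass, which forces $\nu=\nu'$.

(iii) Here $(\rho_n)$ is bounded in $L^2(\OT)$, so $\int_\OT\langle\nu,\xi^2\rangle<\infty$ and hence $\int_\OT\langle\nu,\xi|D|\rangle<\infty$.
By \eqref{super}, almost every characteristic of $\nu$ satisfies $\int_{\{w>0\}}w\xi|D|\dd\tau<\infty$.
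Let $I$ be a component of $\{w>0\}$ on which the constant $w\xi$ is positive.
Then $D$ is integrable on $I$, so $w$ is bounded away from zero on $I$. Thus $I=[0,T]$, and $X$ is regular on $[0,T]$.
Both claims now follow from \eqref{super}, applied to $\varphi=\xi\mathbf 1_{\Omega\setminus\Reg_t}$ at time $t$ and to $\varphi=\xi\mathbf 1_{\Omega\setminus\Reg_T^0}$ at time $0$.

(iv) Outside $\Reg$ the Young measure is a Dirac mass. Since $(\rho_n)$ is equi-integrable, it converges there in $L^1$.
On $\Reg$ it suffices to prove the claim along any further subsequence for which $(\rho_n,\theta_n)$ generates a Young measure $\tilde\nu$ on $[0,\infty)\times[0,1]$.
Let $\phi\in C^1([0,1];[0,1])$.
By Lemma~\ref{lem:DL}, $\phi(\theta_n)$ solves the transport equation.
By Lemma~\ref{lem:limit}, the limit of $\phi(\theta_n)\delta_{\rho_n}$ is a kinetic solution with datum $\phi(\frac s{1+s})\nu^0(\mathrm ds)$.
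So \eqref{formula2} gives, for $b\in C_c([0,\infty))$ and almost everywhere in $\Reg$,
\[
\int b(\xi)\phi(\theta)\dd\tilde\nu_{t,x}=\frac1J\int b(R(t,x,s))\,\phi\Bigl(\frac s{1+s}\Bigr)\,j(t,x,s)\dd\nu^0_Y(s).
\]
Letting $b$ and $\phi$ run through countable dense sets, we see that $\tilde\nu_{t,x}$ is concentrated on the graph $\xi=R(t,x,\frac\theta{1-\theta})$.
The function $\min\{1,|\xi-R(t,x,\frac\theta{1-\theta})|\}$ is bounded, measurable in $(t,x)$ and continuous in $(\xi,\theta)$.
Hence $\int_\Reg\min\{1,|\rho_n-R(t,x,s_n)|\}\to0$.
\end{proof}

For Theorem~\ref{thm:BN} we split $\nu$ into phases in such a way that each phase conserves its mass.

\begin{lemma}\label{lem:split}
Let $\nu^0=\sum_{i=1}^k\sigma^{i,0}$ with non-negative measurable families $\sigma^{i,0}$.
Then $\nu=\sum_{i=1}^k\sigma^i$, where $\sigma^i$ is a kinetic solution with datum $\sigma^{i,0}$ and $\langle\sigma^i,\xi\rangle$ solves the continuity equation with initial value $\langle\sigma^{i,0},\xi\rangle$.
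\end{lemma}

\begin{proof}
Let $z=\xi/(1+\xi)$, and now let $\omega_t$ be the image of $(1+\xi)\nu_{t,x}(\mathrm d\xi)\dd x$.
For $\phi\in C^1(\RR)$, the function $b:=(1+\xi)\phi(z)$ satisfies $b-\xi b'=\phi-z\phi'$.
It is the sum of $\phi(1)\xi$ and a function $\tilde b$ for which $\tilde b$ and $\xi\tilde b'$ are bounded.
By the continuity equation for $\rho$, \eqref{kin} therefore holds for $\nu$ and this $b$.
This means that $\omega$ solves \eqref{omega} with $g:=(1-z)D$. Moreover,
\[
\int_0^T\!\!\int(|V|^2+g^2)\dd\omega_t\dd t\le\int_\OT\bigl((1+\rho)|\uv|^2+2\langle\nu,D^2\rangle\bigr)<\infty .
\]
Let $\Pi$ be the measure on weighted curves $(h,\Gamma)$ given by Theorem~\ref{thm:BCF}.
Write $\sigma^{i,0}=\vartheta_i\nu^0$ with Borel functions $\vartheta_i(x,z)\geq0$ whose sum is $1$.
Multiply $\Pi$ by $\vartheta_i(\Gamma(0))$ on the curves with $h(0)>0$, and by $1/k$ on the others.
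By the converse part of Theorem~\ref{thm:BCF}, this defines solutions $\omega^i\geq0$ of \eqref{omega} with $\omega^i_0=\vartheta_i\omega_0$ and $\sum_i\omega^i=\omega$.
Hence $\omega^i$ is the image of $(1+\xi)\sigma^i_{t,x}\dd x$ for some $\sigma^i\le\nu$.
Test functions $\phi$ that vanish near $z=1$ give \eqref{kin} for $\sigma^i$, and $\phi(z)=z$ gives the continuity equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BN}]
We apply Lemma~\ref{lem:split} with $\sigma^{i,0}=a_i^0\delta_{r_i^0}$.
On $\Reg$, formula \eqref{formula2} gives $\sigma^i=a_i\delta_{r_i}$ with the stated $a_i$ and $r_i$.
Outside $\Reg$ we have $\sigma^i\le\nu=\delta_\rho$, so $\sigma^i=a_i\delta_\rho$.
The three items of Definition~\ref{def:BN} follow from Proposition~\ref{prop:known} and Lemma~\ref{lem:split}. The energy inequality is \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
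Choose partitions of $\Omega$ whose indicators satisfy $\chi_{i,n}\weakstar a_i^0$.
A diagonal sequence of the functions $\sum_i\chi_{i,n}\min\{r_i^0,K\}$, with $K\to\infty$, is bounded in $L^\tg(\Omega)$, generates $\sum_ia_i^0\delta_{r_i^0}$ and satisfies $E_n^0\to E^0$ for $\uv^0_n=\uv^0$, $c_n^0=c^0$.
Apply Theorem~\ref{thm:BN} to the solutions provided by \cite{OW} or \cite{F02}.
\end{proof}

Proposition~\ref{prop:lin} concerns one phase at a time, so it also applies when the phases have different pressure laws.
The setting of \cite{BZ} is the following. Let $\alpha=0$ and $p_\pm(\xi)=\xi^{\gamma^\pm}$ with $\gamma^\pm\ge9/5$.
Two partial densities $m_n^\pm\geq0$ solve the renormalized continuity equation with velocity $\uv_n$. The momentum equation holds with density $m_n^++m_n^-$ and pressure $p_n:=p_+(m_n^+)+p_-(m_n^-)$.

\begin{proposition}\label{prop:two}
Consider such weak solutions with bounded energy and dissipation, with $m_n^\pm$ bounded in $L^2(\OT)$ and $p_n$ bounded in $L^\delta(\OT)$ for some $\delta>1$.
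Suppose that the initial values $(m_n^{+,0},m_n^{-,0})$ generate the Young measure $a_+^0\delta_{(r_+^0,0)}+a_-^0\delta_{(0,r_-^0)}$ with $r_\pm^0>0$.
Then, along a subsequence, $m_n^\pm\weak a_\pm r_\pm$ and $p_n\weak a_+p_+(r_+)+a_-p_-(r_-)$. The limit solves the momentum equation and \eqref{BN}, with $p_\pm(r_\pm)$ in place of $p(r_i)$ and with initial values $a_\pm^0$, $a^0_\pm r^0_\pm$.
\end{proposition}

The bounds assumed here hold for the solutions of Wen \cite{Wen} that are used in \cite{BZ}. No segregation of the data is required.

\begin{proof}
The bounds give the convergences of Proposition~\ref{prop:known} for the total density, the momentum and the velocity, and $p_n\weak\op$. So the linear mass balances and the momentum equation pass to the limit, and Lemma~\ref{lem:flux} applies.

Let $\theta_n^+$ solve the transport equation with the indicator of $\{m_n^{+,0}>m_n^{-,0}\}$ as initial value, and let $\theta_n^-:=1-\theta_n^+$.
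We apply \eqref{gn} to truncations of $m_n^\mp$ and remove the truncation, which is possible because $m_n^\mp\in L^2(\OT)$.
It follows that $\theta_n^\pm m_n^\mp$ solves the continuity equation, and hence
\[
\int_\Omega\theta_n^\pm m_n^\mp(t)\le\int_\Omega\min\{m_n^{+,0},m_n^{-,0}\}\to0 .
\]
By equi-integrability, $\theta_n^\pm(p_n-p_\pm(m_n^\pm))\to0$ in $L^1(\OT)$.
Therefore the proof of Lemma~\ref{lem:limit} applies with $m_n^\pm$ in place of $\rho_n$ and $G_n:=p_n-\eta\dv\uv_n$.
It shows that, along a subsequence, $\theta_n^\pm\delta_{m_n^\pm}$ converges to a kinetic solution $\sigma^\pm$ for the law $p_\pm$ with datum $a_\pm^0\delta_{r_\pm^0}$.
By Proposition~\ref{prop:lin}(c), $\sigma^\pm=a_\pm\delta_{r_\pm}$.
Equi-integrability now gives $a_++a_-=1$ and the stated limits. The equation for $a_\pm$ is \eqref{kin} with $b=1$.
\end{proof}

\section{Convergence of the Entire Sequence}\label{sec:WS}
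We use the relative energy method and treat the non-monotone part of the pressure in the spirit of \cite{F19}.
Weak-strong uniqueness was proved in \cite{CRW} for \eqref{PNSK}, and in \cite{CPZ} for the two-phase Baer--Nunziato system with $\alpha=0$ and power laws.

\begin{proof}[Proof of Theorem~\ref{thm:WS}]
Put $\vv:=\uv-\hat\uv$, $D_i:=D(t,x,r_i)$ and $H(\xi):=W(\xi)+\frac\alpha2\xi^2$.
We write $[f]:=\sum_ia_if_i$ and $F(r|\hat r):=F(r)-F(\hat r)-F'(\hat r)(r-\hat r)$.
Note that $[D]=\dv\uv$ and
\begin{equation}\label{ws0}
S:=[\hat D]-\dv\hat\uv=\sum_i(a_i-\hat a_i)\hat D_i,\qquad\dv\vv=[D-\hat D]+S .
\end{equation}
The differential relations below are meant in the form integrated from $0$ to almost every $\tau$.

\emph{Step 1: The functional.}
The values of the $\hat r_i$ lie in a compact subset of $(0,\infty)$.
For $K$ large, let $e(r,\hat r):=(r-\hat r)^2$ if $r\le K$ and $e(r,\hat r):=r^\tg$ if $r>K$.
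Then $|H(r|\hat r)|+|p(r|\hat r)|\le Ce$, and $H(r|\hat r)\ge C_*e$ for $r>K$.
Choose a convex $B\in C_c^3([0,\infty))$ whose second derivative on $[0,K]$ is so large that $(H+B)(r|\hat r)\ge C_*e$ for all $r\geq0$. Define
\begin{align*}
\mathcal E&:=\int_\Omega\Bigl(\frac12\rho|\vv|^2+[(H+B)(r|\hat r)]+\frac12\sum_i(a_i-\hat a_i)^2\Bigr),\\
\mathcal D&:=\int_\Omega\bigl(\mu|\curl\vv|^2+\eta[(D-\hat D)^2]\bigr).
\end{align*}
By \eqref{ws0} and Poincar\'e's inequality, $\|\vv\|_{H^1}^2\le C(\mathcal D+\mathcal E)$.

\emph{Step 2: The relative energy inequality.}
If $\alpha>0$, the regularity \eqref{reg} allows us to test the parabolic equation with $\partial_tc$ and the continuity equation with $c$.
Subtracting the resulting identities from the energy inequality gives
\begin{equation}\label{ws1}
\ddt\int_\Omega\Bigl(\frac12\rho|\uv|^2+[H(r)]\Bigr)+\int_\Omega\bigl(\mu|\curl\uv|^2+\eta[D^2]\bigr)\le\alpha\int_\Omega\rho\uv\cdot\nabla c .
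\end{equation}
For $\alpha=0$ this is the energy inequality itself.
For $F\in\{H,B\}$ put $\pi_F:=\xi F'-F$, so that $\pi_H=p$ and $F(r|\hat r)=F(r)+\pi_F(\hat r)-F'(\hat r)r$.
We test the equations for $a_i$ and $a_ir_i$ with $\pi_F(\hat r_i)$ and $F'(\hat r_i)$, respectively, and find
\begin{equation}\label{ws2}
\ddt\int_\Omega[\pi_F(\hat r)-F'(\hat r)r]=\int_\Omega\bigl[\pi_F(\hat r)D+\pi_F'(\hat r)(r-\hat r)\hat D-F''(\hat r)(r-\hat r)\vv\cdot\nabla\hat r\bigr].
\end{equation}
Next we test the momentum equation with $\hat\uv$ and the continuity equation with $\frac12|\hat\uv|^2$.
We insert $\partial_t\hat\uv+\hat\uv\cdot\nabla\hat\uv=\alpha\nabla\hat c-\mathbf f$, where $\mathbf f:=\hat\rho^{-1}(\nabla\hat G+\mu\curl\curl\hat\uv)$ is bounded.
Then we add \eqref{ws1}, and \eqref{ws2} with $F=H$.
Since $p(r_i)=G+\eta D_i$ and $p(\hat r_i)=\hat G+\eta\hat D_i$, we have
\[
-G\dv\hat\uv-\hat G\dv\vv+[p(\hat r)D]+[(p(r)-p(\hat r))\hat D]-\eta[D^2]=(G-\hat G)S-\eta[(D-\hat D)^2].
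\]
The result is
\begin{align*}
\ddt\int_\Omega\Bigl(\frac12\rho|\vv|^2+[H(r|\hat r)]\Bigr)+\mathcal D
&\le\int_\Omega\Bigl((G-\hat G)S-\bigl[p(r|\hat r)\hat D+H''(\hat r)(r-\hat r)\vv\cdot\nabla\hat r\bigr]\Bigr)\\
&\quad+\int_\Omega\bigl((\rho-\hat\rho)\vv\cdot\mathbf f-\rho\,\vv\otimes\vv:\nabla\hat\uv+\alpha\rho\vv\cdot\nabla(c-\hat c)\bigr).
\end{align*}
Equation \eqref{kin} with $b=B$ and \eqref{ws2} with $F=B$ give
\[
\ddt\int_\Omega[B(r|\hat r)]=-\int_\Omega\bigl[(\pi_B(r)-\pi_B(\hat r))(D-\hat D)+\pi_B(r|\hat r)\hat D+B''(\hat r)(r-\hat r)\vv\cdot\nabla\hat r\bigr].
\]
Finally, Lemma~\ref{lem:DL} applied to $d_i:=a_i-\hat a_i$ gives
\[
\ddt\int_\Omega\frac{d_i^2}2=\int_\Omega d_i\Bigl(a_i(D_i-\hat D_i)+d_i\hat D_i-\dv(\hat a_i\vv)-\frac{d_i}2(\dv\hat\uv+\dv\vv)\Bigr).
\]

\emph{Step 3: The right-hand sides.}
We have $|d_i|\le1$, $|S|\le C|d|$ and $|\rho-\hat\rho|\le[|r-\hat r|]+C|d|$. Furthermore,
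\begin{gather*}
G-\hat G=[p(r)-p(\hat r)]-\eta[D-\hat D],\qquad|p(r)-p(\hat r)|\le C(e+\sqrt e),\\
|\pi_B(r)-\pi_B(\hat r)|^2+|\pi_B(r|\hat r)|\le Ce,\qquad
[|r-\hat r|]\,|\vv|\le[e]^{1/2}|\vv|+\rho|\vv|^2+[e].
\end{gather*}
The last bound follows by treating $r\le K$ and $r>K$ separately.
By Young's inequality, every term on the three right-hand sides, except the one containing $\alpha$, is at most $\varepsilon\mathcal D+C_\varepsilon\mathcal E$ for any $\varepsilon>0$.

If $\alpha>0$, then $\tg\ge2$, so $\rho\in L^\infty(0,T;L^2)$ and $\|\rho-\hat\rho\|_{L^2}^2\le C\mathcal E$.
The remaining term is at most $C\|\vv\|_{L^6}\|\nabla(c-\hat c)\|_{L^3}\le\varepsilon\mathcal D+C\mathcal E+C_\varepsilon\|c-\hat c\|_{H^2}^2$.
Parabolic regularity gives $\int_0^\tau\|c-\hat c\|_{H^2}^2\le C\int_0^\tau\|\rho-\hat\rho\|^2_{L^2}$.

Altogether, $\mathcal E(\tau)+\frac12\int_0^\tau\mathcal D\le C\int_0^\tau\mathcal E$ for almost all $\tau$.
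Gronwall's lemma gives $\mathcal E=\mathcal D=0$, which proves uniqueness.
By Theorem~\ref{thm:BN}, every subsequence then has a further subsequence with the same limit. So the entire sequence converges.
\end{proof}

\section{Conclusions}\label{sec:concl}
The kinetic equation of \cite{RW} can be solved by characteristics in the finite energy class, and the reduction to the Baer--Nunziato system needs no additional regularity.
The analysis of the characteristics uses only \eqref{p}. The restrictions on $\gamma$ in the formula for $\nu$ come from the compactness results that we quote.

Some questions remain open.
For $\alpha=0$ and $3/2<\gamma<9/5$, we do not know whether mass can leave the regular set. We have only shown that it carries no oscillations if it does.
Our uniqueness statement for the kinetic equation concerns given $\uv$ and $G$. For the coupled system we prove uniqueness only in the presence of a classical solution.
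The relaxation limit $\alpha\to\infty$, $\beta\to0$ in the effective system is not treated here.

\appendix
\section{Transport, Compactness and Superposition Results}\label{sec:app}
The first result belongs to the theory of DiPerna and Lions \cite{DL}. It is applied after extending all functions by zero outside $\Omega$.

\begin{lemma}\label{lem:DL}
Let $\uv\in L^2(0,T;H_0^1)$.
For every measurable $\theta^0\colon\Omega\to[0,1]$, the transport equation has a solution $\theta\colon\OT\to[0,1]$ with initial value $\theta^0$.
Moreover, let $g\in L^\infty(\OT;\RR^l)$ solve $\partial_tg+\dv(g\uv)=f\in L^2(\OT;\RR^l)$ with bounded initial value $g^0$, and let $B\in C^1(\RR^l)$. Then
\[
\partial_tB(g)+\dv(B(g)\uv)=\nabla B(g)\cdot f+\bigl(B(g)-g\cdot\nabla B(g)\bigr)\dv\uv
\]
with initial value $B(g^0)$.
\end{lemma}

The second is Lions' compactness property of the effective viscous flux \cite{L}, in the form of \cite[Proposition~7.36]{NS} and \cite[Theorem~A.4]{RW}.
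The convergence of $g_n$ in $\Cw([0,T];L^q)$ that is assumed there follows from its equation by the Arzel\`a--Ascoli theorem. It also gives the convergence of $g_n\uv_n$.

\begin{lemma}\label{lem:flux}
Let $\uv_n\weak\uv$ in $L^2(0,T;H_0^1)$ and $\mathbf q_n\to\mathbf q$ in $\Cw([0,T];L^z)$ with $z>6/5$. Let $p_n\weak\op$ and $\mathbf F_n\weak\mathbf F$ in $L^\delta(\OT)$ with $\delta>1$. Assume that
\[
\partial_t\mathbf q_n+\dv(\mathbf q_n\otimes\uv_n)+\nabla p_n-\mu\Delta\uv_n-(\lambda+\mu)\nabla\dv\uv_n=\mathbf F_n\quad\text{in }\mathcal D'(\OT).
\]
If $g_n\weakstar g$ in $L^\infty(\OT)$ and $\partial_tg_n+\dv(g_n\uv_n)$ is bounded in $L^2(\OT)$, then
\[
g_n\uv_n\weak g\uv,\qquad g_n(p_n-\eta\dv\uv_n)\weak g(\op-\eta\dv\uv)\qquad\text{in }L^1(\OT).
\]
\end{lemma}

The third is the superposition principle \cite[Theorem~1.1]{BCF}, in the case that we need.
We identify a weighted curve $(h,\Gamma)$ with the element $(h,h\Gamma)$ of the Polish space $C([0,T];\RR^{d+1})$.

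\begin{theorem}\label{thm:BCF}
Let $Q\subseteq\RR^d$ be a closed box. Let $(\omega_t)_{t\in[0,T]}$ be a narrowly continuous curve of finite non-negative measures, supported in a fixed compact subset of the interior of $Q$.
Assume that $\partial_t\omega+\dv(V\omega)=g\omega$ for Borel fields $V,g$ that vanish near $\partial Q$ and satisfy $\int_0^T\!\int(|V|^2+g^2)\dd\omega_t\dd t<\infty$.
Then there is a finite measure $\Pi$ on weighted curves such that
\[
\int\varphi\dd\omega_t=\int h(t)\,\varphi(\Gamma(t))\dd\Pi\qquad\forall\,\varphi\in C(Q),\ t\in[0,T].
\]
For $\Pi$-almost every curve, $h\ge0$ is absolutely continuous with $\dot h=g(t,\Gamma)h$, and $\Gamma$ is locally absolutely continuous on $\{h>0\}$ with $\dot\Gamma=V(t,\Gamma)$.
Conversely, let $\Pi$ be a finite measure concentrated on such curves with $\int_0^T\!\int h\,(1+|V|+|g|)(t,\Gamma)\dd\Pi\dd t<\infty$. Then this formula defines a narrowly continuous solution of the same equation.
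\end{theorem}

\end{document}
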